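\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rrr}{\mathbb{R}^3}
\newcommand{\mm}{\mathcal{M}_{\nu}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fout}{f^{\mathrm{out}}}

\begin{document}

\title[Stationary ES-BGK flows in a slab]{A short construction of stationary flows for the ES-BGK model with the correct Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brull and Yun proved existence and uniqueness of stationary solutions to the ellipsoidal BGK model in a slab with mixed boundary conditions, for large Knudsen numbers and all $-1/2\le\nu<1$. We give a short proof of their theorems. A distribution function of bounded mass that lies above a fixed nonzero function has a uniformly positive temperature tensor, whatever its bulk velocity. Hence the critical value $\nu=-1/2$ needs no separate treatment, and one contraction argument covers both the inflow dominant and the diffusive dominant case. The explicit bounds on the solution then only have to be checked for a collisionless flow. Existence and uniqueness hold without any condition on the flux discrepancy or on vertical flows.
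\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ellipsoidal BGK model}
The BGK model \cite{BGK} replaces the collision integral of the Boltzmann equation by a relaxation towards the local Maxwellian. Its Prandtl number is $1$, while that of a monatomic gas is close to $2/3$. Holway's ellipsoidal model (ES-BGK model) \cite{Holway}, whose H-theorem was proved in \cite{ALPP}, relaxes to an anisotropic Gaussian and has Prandtl number $1/(1-\nu)$, where $-1/2\le\nu<1$. The physical value is thus reached at the endpoint $\nu=-1/2$. Brull and Yun \cite{BY} constructed stationary flows in a slab for the whole range of $\nu$. The purpose of this note is to prove their theorems by a much shorter argument.

The problem is to find $f(x,v)\ge0$ on $[0,1]\times\rrr$ such that
\begin{equation}\label{ESBGK}
v_1\partial_xf=\frac1\tau\big(\mm(f)-f\big),
\end{equation}
where $\tau$ is $1-\nu$ times the Knudsen number, and
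\begin{equation}\label{BC}
\begin{aligned}
f(0,v)&=\delta_1f_L(v)+\delta_2F_L(f)M_w(0,v)+\delta_3f(0,Rv)&&(v_1>0),\\
f(1,v)&=\delta_1f_R(v)+\delta_2F_R(f)M_w(1,v)+\delta_3f(1,Rv)&&(v_1<0).
\end{aligned}
\end{equation}
Here $\delta_i\ge0$, $\delta_1+\delta_2+\delta_3=1$ and $Rv=(-v_1,v_2,v_3)$. The outgoing fluxes are
\[
F_L(f)=\int_{v_1<0}f(0,v)|v_1|dv,\qquad F_R(f)=\int_{v_1>0}f(1,v)|v_1|dv,
\]
and the wall Maxwellians $M_w(i,v)=(2\pi T_w(i)^2)^{-1}e^{-|v|^2/2T_w(i)}$ carry unit flux on each half space $\pm v_1>0$. The macroscopic fields are
\begin{gather*}
\rho=\int fdv,\qquad \rho U=\int fv\,dv,\qquad \rho\Theta=\int f\,(v-U)\otimes(v-U)dv,\\
3T=\operatorname{tr}\Theta,\qquad \TT_\nu=(1-\nu)T\,\mathbb{I}_3+\nu\Theta,
\end{gather*}
and the ellipsoidal Gaussian is
\[
\mm(f)=\frac{\rho}{\sqrt{\det(2\pi\TT_\nu)}}\exp\Big(-\frac12(v-U)^\top\TT_\nu^{-1}(v-U)\Big).
\]
By Lemma \ref{tensor} below it is well defined whenever $\rho>0$. We put $\mm(0)=0$.

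\subsection{Notations}
We keep the names of the constants of \cite{BY}. References to \cite{BY} are to the arXiv version of December 2020, with evident misprints corrected.
\begin{itemize}
\item $L^1_2$ is the space of functions of $v$ with $\|\varphi\|=\int|\varphi|(1+|v|^2)dv<\infty$. We write $f(x)$ for $f(x,\cdot)$.
\item $X=L^1_2(\rrr;C[0,1])$ is the Banach space with norm $\|f\|_X=\big\|\sup_x|f(x,\cdot)|\big\|$. It contains $L^1_2$ as the functions independent of $x$.
\item For a symmetric matrix, $c\le\TT\le C$ means $c\le\kappa^\top\TT\kappa\le C$ for all $|\kappa|=1$. We set $C^1_\nu=\min\{1-\nu,1+2\nu\}$ and $C^2_\nu=\max\{1-\nu,1+2\nu\}$.
\item Quantities attached to the two walls are combined into one function of $v$:
\begin{align*}
f_{LR}&=f_L1_{v_1>0}+f_R1_{v_1<0},& M_w&=M_w(0,\cdot)1_{v_1>0}+M_w(1,\cdot)1_{v_1<0},\\
F&=F_L1_{v_1>0}+F_R1_{v_1<0},& \fout&=f(1,\cdot)1_{v_1>0}+f(0,\cdot)1_{v_1<0}.
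\end{align*}
\item $j_L=\int_{v_1>0}f_L|v_1|dv$, $j_R=\int_{v_1<0}f_R|v_1|dv$ and $J=j_L+j_R$.
\item $W=\|M_w\|$. Since $1+|v|^2\ge2|v_1|$, we have $W\ge4$. We set
\[
C_{LR,1}=W\|f_{LR}\|,\qquad C_{LR,2}=J+W.
\]
\item For $0\le G\in L^1_2$, $G\ne0$, let
\begin{gather*}
a(G)=\int e^{-1/|v_1|}G\,dv,\qquad
\gamma(G)=\prod_{\pm}\int_{\pm v_1>0}e^{-1/|v_1|}G|v_1|dv,\\
b(G)=\min_{|\kappa|=1}\int e^{-1/|v_1|}G\,\{|v|^2-(v\cdot\kappa)^2\}dv.
\end{gather*}
Both $a(G)$ and $b(G)$ are positive. The remaining constants of \cite{BY} are
\begin{align*}
a_{\ell,1}&=a(f_{LR}),&\gamma_{\ell,1}&=\gamma(f_{LR}),&a_{-1/2,1}&=b(f_{LR}),\\
a_{\ell,2}&=\tfrac12a(M_w),&\gamma_{\ell,2}&=\gamma(M_w),&a_{-1/2,2}&=b(M_w).
\end{align*}
\end{itemize}
Two conditions on the inflow data will appear:
\begin{itemize}
\item[$(P_1)$] $0\le f_{LR}\in L^1_2$ and $f_{LR}\neq0$.
\item[$(P_2)$] $\int_{\mathbb{R}^2}f_{LR}\,v_i\,dv_2dv_3=0$ for $i=2,3$ (no vertical flows).
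\end{itemize}

\subsection{Main result 1: inflow dominant case}
Let $x_v=0$ for $v_1>0$ and $x_v=1$ for $v_1<0$. If $\BB(f)$ denotes the incoming data, integration of \eqref{ESBGK} along characteristics gives $f=\Phi(f)$, where
\begin{equation}\label{Phi}
\Phi(f)(x,v)=e^{-\frac{|x-x_v|}{\tau|v_1|}}\BB(f)(v)+\frac1{\tau v_1}\int_{x_v}^xe^{-\frac{|x-y|}{\tau|v_1|}}\mm(f)(y,v)dy.
\end{equation}

\begin{definition}\label{def1}
A nonnegative $f\in L^\infty([0,1];L^1_2)$ with traces in $L^1_2$ is a mild solution of \eqref{ESBGK}, \eqref{BC} if $f=\Phi(f)$ with
\[
\BB(f)=\delta_1f_{LR}+\delta_2F(f)M_w+\delta_3\fout\circ R.
\]
\end{definition}

For almost every $v$, the right side of \eqref{Phi} is absolutely continuous in $x$, and we always use this representative. The traces are then the values at $x=0,1$. By Fatou's lemma, an upper bound on $\|f(x)\|$ for almost every $x$ holds for every $x$.

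\begin{theorem}\label{Main1}{\bf[Inflow dominant case]}
Let $-1/2\le\nu<1$, assume $(P_1)$, and fix $\Lambda\ge2C_{LR,1}$. There are $K_1,\epsilon>0$ with the following property. For $\tau>K_1$ and $\delta_2+\delta_3<\epsilon$, the problem \eqref{ESBGK}, \eqref{BC} has exactly one mild solution with $\sup_x\|f(x)\|\le\Lambda$. At every $x$ it satisfies
\[
\rho\ge a_{\ell,1},\qquad\|f(x)\|\le2C_{LR,1},\qquad0<\TT_\nu\le\frac{2C^2_\nu C_{LR,1}}{3a_{\ell,1}},
\]
and the following lower bounds.

\noindent$(1)$ If $-1/2<\nu<1$, then $\TT_\nu\ge C^1_\nu\gamma_{\ell,1}/(3C_{LR,1}^2)$.

\noindent$(2)$ If $\nu=-1/2$, $(P_2)$ holds and $|j_L-j_R|\le\varepsilon_2:=(a_{\ell,1}a_{-1/2,1}/2)^{1/2}$, then
\[
\TT_{-1/2}\ge a_{-1/2,1}/(2C_{LR,1}).
\]
\end{theorem}

In \cite[Theorem 1.2]{BY}, condition $(P_2)$ is assumed throughout, and for $\nu=-1/2$ so is the smallness of $|j_L-j_R|$. Here they serve only to obtain the particular constant in (2).

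\subsection{Main result 2: diffusive dominant case}
For small $\delta_1$, Brull and Yun add the flux control condition
\begin{equation}\label{flux}
F_L(f)+F_R(f)=1
\end{equation}
and build it into the definition of a solution. Set
\[
Q_\pm(f)=\frac1\tau\int_0^1\!\!\int_{\pm v_1>0}\big(\mm(f)-f\big)dvdy,
\]
\[
\cS_L(f)=\frac{1-\delta_1+\delta_1j_R-Q_+(f)}{2-\delta_1},\qquad
\cS_R(f)=\frac{1-\delta_1+\delta_1j_L-Q_-(f)}{2-\delta_1},
\]
and $\cS=\cS_L1_{v_1>0}+\cS_R1_{v_1<0}$.

\begin{definition}[{\cite[Definition 1.3]{BY}}]\label{def2}
A mild solution of the flux controlled problem is defined as in Definition \ref{def1}, with
\[
\BB(f)=\delta_1f_{LR}+\delta_2\cS(f)M_w+\delta_3\fout\circ R.
\]
\end{definition}

\begin{theorem}\label{Main2}{\bf[Diffusive dominant case]}
Let $-1/2\le\nu<1$, assume $(P_1)$, and fix $\delta_*\in(0,1]$ and $\Lambda\ge2C_{LR,2}$. There are $K_1,\epsilon>0$ with the following property. For $\tau>K_1$, $\delta_1<\epsilon$ and $\delta_2\ge\delta_*$, there is exactly one mild solution in the sense of Definition \ref{def2} with $\sup_x\|f(x)\|\le\Lambda$. At every $x$ it satisfies
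\[
\rho\ge a_{\ell,2},\qquad\|f(x)\|\le2C_{LR,2},\qquad0<\TT_\nu\le\frac{2C^2_\nu C_{LR,2}}{3a_{\ell,2}},
\]
and the following lower bounds.

\noindent$(1)$ If $-1/2<\nu<1$, then $\TT_\nu\ge C^1_\nu\gamma_{\ell,2}/(12C_{LR,2}^2)$.

\noindent$(2)$ If $\nu=-1/2$, then $\TT_{-1/2}\ge a_{-1/2,2}/(4C_{LR,2})$.
\end{theorem}

\begin{remark}\label{compare}
(1) Since $\delta_i\le1$ and $C^2_{-1/2}=3/2$, the bounds above imply all those in \cite[Theorems 1.2 and 1.4]{BY}. Uniqueness is asserted there among solutions obeying those bounds, and that class lies in ours for a suitable $\Lambda$. For $\nu>-1/2$, take $\Lambda=2C_{LR,i}$. For $\nu=-1/2$, the bounds of \cite{BY} include $\int f|v|^2dv\le2C_{LR,i}$ and $\TT_{-1/2}\ge c$, where $c>0$ is fixed once $\delta_1\ge1/2$, respectively $\delta_2\ge\delta_*$. As $\operatorname{tr}\TT_\nu=3T$, they give $3c\rho\le3\rho T\le2C_{LR,i}$, hence a fixed bound on $\|f(x)\|$.

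(2) The dominance of the diffusive term is not quantified in \cite[Theorem 1.4]{BY}. We express it by $\delta_2\ge\delta_*$, with $\delta_*>0$ arbitrary; in particular $\delta_3$ need not be small. With constants independent of $\delta_2$ the statement would be false, as we show in Section \ref{necessity}.

(3) Definition \ref{def2} is equivalent to \eqref{ESBGK}, \eqref{BC}, \eqref{flux} when $\delta_1(J-1)=0$. Otherwise the latter system has no solution, by conservation of mass (Lemma \ref{reform}). Theorem \ref{Main2} holds in either case.
\end{remark}

The proof in \cite{BY} carries bounds on the density, the energy, the traces and the temperature tensor through an iteration, in four different solution spaces. Its hardest step is the lower bound on $\TT_{-1/2}$, which is obtained by showing that the bulk velocity of each iterate is small.

We estimate neither the bulk velocity nor the temperature of the iterates. The matrix $\rho\Theta$ increases with $f$, and $\TT_\nu$ is bounded below by the least eigenvalue of $\Theta$ for all $-1/2\le\nu<1$. It therefore suffices to keep $f$ above one fixed nonzero function, and the first term of \eqref{Phi} does this for free. The ten moments of $f$ then range over a compact convex set on which the Gaussian is smooth, which gives its Lipschitz continuity. Finally, the contraction estimate itself yields an invariant ball around an explicit collisionless flow, so no separate a priori estimates are required.

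\subsection{Literature review}
Ukai \cite{Ukai} solved the stationary BGK equation in a slab with large inflow data by applying Schauder's theorem to the macroscopic fields. Evans and Menegaki \cite{EM} treated diffusive walls in one velocity dimension. These works do not give uniqueness. The contraction method for rarefied gases is due in the ES-BGK setting to Bang and Yun \cite{Bang}, who were motivated by \cite{Gho} and considered inflow data with $\nu>-1/2$. It was adapted to other relaxation models in \cite{HY,KLY,HL}. The closest work is \cite{BY}, which contains the only earlier proof of the theorems above that we know. For the Cauchy problem at $\nu=-1/2$, Jeong and Park \cite{JP} recently constructed unique mild solutions without a smallness condition on the momentum. They use weighted $L^\infty$ bounds, which are not available under $(P_1)$.

From \cite{Bang,BY} we take the map $\Phi$, the lower bound by the damped incoming data, and the form of the estimates in Lemma \ref{gauss}. The inequality $3\rho^2T\ge4\gamma$ in Lemma \ref{bounds} comes from \cite{Bang}. The formula for $\TT_{-1/2}$ in that lemma and the functionals $\cS_L,\cS_R$ come from \cite{BY}. The comparison of $\TT_\nu$ with $T$ is from \cite{Yun}, and \eqref{convex} is in essence the description of the eigenvalues of $\TT_\nu$ in \cite{ALPP}. The positivity of $\Theta$ (see for instance \cite[Lemma 2.1]{JP}) and the monotonicity of the variance are standard. Norms like that of $X$ appear in Maslova's work \cite{Mas}. Our contribution is the way these facts are combined, and everything we use is proved below.

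Section 2 treats the temperature tensor and the Gaussian, and Section 3 contains the fixed point argument. Theorems \ref{Main1} and \ref{Main2} are deduced from it in Sections 4 and 5.

\section{Solution space and estimates of the macroscopic fields}

Throughout, $-1/2\le\nu<1$. Given $0\le m\in L^1_2$, $m\ne0$, and $\Lambda>0$, we define
\begin{equation}\label{Omega}
D=\{\varphi\in L^1_2:\ \varphi\ge m,\ \|\varphi\|\le\Lambda\},\qquad
\Omega=\{f\in X:\ f(x)\in D\text{ for all }x\}.
\end{equation}
The fields $\rho,U,T,\TT_\nu$ of $\varphi$ are smooth functions, on $\{\rho>0\}$, of the moment vector
\[
Z(\varphi)=\int(1,v,v\otimes v)\,\varphi\,dv.
\]
The map $Z$ is linear, and $|Z(\varphi)|\le\|\varphi\|$ in the Euclidean norm.

\begin{lemma}\label{tensor}
There is $\lambda>0$, depending only on $m$, such that the fields of every $\varphi\in L^1_2$ with $\varphi\ge m$ satisfy
\[
\rho\TT_\nu\ge\lambda,\qquad C^1_\nu T\le\TT_\nu\le C^2_\nu T.
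\]
\end{lemma}

\begin{proof}
Let $\rho_m,U_m,\Theta_m$ be the fields of $m$. Since $m\,dv$ is not carried by a plane, the least eigenvalue $\lambda$ of $\rho_m\Theta_m$ is positive. The mean minimizes the quadratic deviation, so for every unit vector $e$,
\[
\rho\,e^\top\Theta e=\int\varphi\,((v-U)\cdot e)^2dv\ge\int m\,((v-U)\cdot e)^2dv\ge\int m\,((v-U_m)\cdot e)^2dv\ge\lambda.
\]
Complete a unit vector $\kappa=e_1$ to an orthonormal basis and put $t_i=e_i^\top\Theta e_i$. Then $3T=t_1+t_2+t_3$, and
\begin{equation}\label{convex}
\kappa^\top\TT_\nu\kappa=\frac{1+2\nu}3\,t_1+\frac{1-\nu}3\,t_2+\frac{1-\nu}3\,t_3.
\end{equation}
The coefficients are nonnegative, add up to $1$, and lie between $C^1_\nu/3$ and $C^2_\nu/3$. Both claims follow.
\end{proof}

\begin{lemma}\label{gauss}
There is a positive $\mu\in L^1_2$, depending only on $\nu$, $m$ and $\Lambda$, such that
\[
\mm(\varphi)\le\mu,\qquad|\mm(\varphi)-\mm(\psi)|\le\|\varphi-\psi\|\,\mu\qquad(\varphi,\psi\in D).
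\]
\end{lemma}

\begin{proof}
The closure $\mathcal{K}$ of $Z(D)$ is compact and convex. On $\mathcal K$ we have $\rho\ge\rho_m$ and, by Lemma \ref{tensor}, $\TT_\nu\ge\lambda/\Lambda$. Hence
\[
\mm=\exp\big(\alpha+\beta\cdot v-\tfrac12v^\top\TT_\nu^{-1}v\big),
\]
where $\alpha$, $\beta$ and $\TT_\nu^{-1}$ are smooth functions of $Z$ near $\mathcal K$. By compactness, these functions and their gradients are bounded on $\mathcal K$, and $\TT_\nu^{-1}\ge2c$ there for some $c>0$. Thus, on $\mathcal K$,
\[
\mm+|\nabla_Z\mm|\le C(1+|v|^2)e^{C|v|-c|v|^2}=:\mu(v).
\]
Now apply the mean value theorem on the segment from $Z(\varphi)$ to $Z(\psi)$.
\end{proof}

The next lemma is needed only for the explicit constants in the theorems.

\begin{lemma}\label{bounds}
Let $0\le G\in L^1_2$, $G\ne0$, and $A\ge2\|G\|$. Write $a,b,\gamma$ for $a(G),b(G),\gamma(G)$. There is $r\in(0,A]$ such that every $0\le\varphi\in L^1_2$ with $|Z(\varphi)-Z(G)|\le r$ satisfies
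\[
\rho\ge a,\qquad\|\varphi\|\le2A,\qquad C^1_\nu\frac{\gamma}{3A^2}\le\TT_\nu\le C^2_\nu\frac{2A}{3a}.
\]
If $|\int Gv\,dv|^2\le ab/2$, it also satisfies $\TT_{-1/2}\ge b/(2A)$.
\end{lemma}

\begin{proof}
The quantities $\rho$, $\|\varphi\|$, $T$ and $\TT_{-1/2}$ are continuous in $Z(\varphi)$. In view of Lemma \ref{tensor}, it is enough to check that the fields of $G$ itself satisfy
\[
\rho>a,\qquad\|G\|<2A,\qquad\frac\gamma{3A^2}<T<\frac{2A}{3a},
\]
and, under the extra hypothesis, $\TT_{-1/2}>b/(2A)$. The first two inequalities are clear, and $3\rho T\le\|G\|$ gives the upper bound on $T$. The lower bound follows from $T>0$, $\rho\le A/2$ and
\[
3\rho^2T=\frac12\iint G(v)G(u)|v-u|^2dvdu\ge\iint_{v_1>0>u_1}G(v)G(u)\,4|v_1||u_1|\,dvdu\ge4\gamma.
\]
Finally, for $|\kappa|=1$,
\begin{align*}
2\rho\,\kappa^\top\TT_{-1/2}\kappa&=\int G\{|v|^2-(v\cdot\kappa)^2\}dv-\rho\{|U|^2-(U\cdot\kappa)^2\}\\
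&\ge b-\frac{|\rho U|^2}{\rho}>\frac b2,
\end{align*}
so that $\TT_{-1/2}>b/(4\rho)\ge b/(2A)$.
\end{proof}

\section{Contraction estimate}

In this section $\BB$ is either of the two boundary operators. The kernel acting on $\mm(f)$ in \eqref{Phi} is nonnegative, and its integral in $y$ equals
\begin{equation}\label{theta}
1-e^{-\frac{|x-x_v|}{\tau|v_1|}}\le\theta_\tau(v):=1-e^{-\frac1{\tau|v_1|}}.
\end{equation}
By dominated convergence, $\|\theta_\tau\varphi\|\to0$ as $\tau\to\infty$ for each $\varphi\in L^1_2$.

\begin{proposition}\label{fixed}
Let $\tau\ge1$ and $r>0$. Let $g,f_*\in L^1_2$ satisfy $0\le g\le f_*$, $g\ne0$ and $\|f_*\|+r\le\Lambda$. Take $m=e^{-1/|v_1|}g$ in \eqref{Omega}, and let $\mu$ be given by Lemma \ref{gauss}. Assume that
\begin{itemize}
\item[$(\mathcal H_1)$] $\BB(f)\ge g$ whenever $f\ge0$ and $\sup_x\|f(x)\|\le\Lambda$;
\item[$(\mathcal H_2)$] $\|\BB(f)-\BB(h)\|\le q\|f-h\|_X$ for $f,h\in\Omega$;
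\item[$(\mathcal H_3)$] the numbers $\eta=\|\BB(f_*)-f_*\|$ and $\omega=\|\theta_\tau(\mu+f_*)\|$ satisfy
\[
\eta+\omega\le(1-q-\omega)\,r.
\]
\end{itemize}
Then there is exactly one mild solution with $\sup_x\|f(x)\|\le\Lambda$, and $\|f-f_*\|_X\le r$.
\end{proposition}

\begin{proof}
Note that $f_*\in\Omega$, and that $q+\omega<1$ by $(\mathcal H_3)$. Let $f,h\in\Omega$. By $(\mathcal H_1)$, Lemma \ref{gauss} and \eqref{theta},
\begin{equation}\label{sandwich}
m\le\Phi(f)\le\BB(f)+\theta_\tau\mu,
\end{equation}
so $\Phi(f)\in X$. In the same way, for all $x$,
\begin{align*}
|\Phi(f)-\Phi(h)|&\le|\BB(f)-\BB(h)|+\theta_\tau\mu\,\|f-h\|_X,\\
|\Phi(f_*)-f_*|&\le|\BB(f_*)-f_*|+\theta_\tau(\mu+f_*).
\end{align*}
Integration against $1+|v|^2$ gives
\begin{equation}\label{contraction}
\|\Phi(f)-\Phi(h)\|_X\le(q+\omega)\|f-h\|_X,\qquad\|\Phi(f_*)-f_*\|_X\le\eta+\omega.
\end{equation}
The set $\{f\in X: f\ge m,\ \|f-f_*\|_X\le r\}$ is closed, nonempty and contained in $\Omega$. By \eqref{sandwich}, \eqref{contraction} and $(\mathcal H_3)$, $\Phi$ is a contraction of this set into itself. Its fixed point is the required solution.

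Now let $h$ be any mild solution with $\sup_x\|h(x)\|\le\Lambda$. Then $h=\Phi(h)\ge m$ by $(\mathcal H_1)$. Lemma \ref{gauss} therefore applies and gives $h\le\BB(h)+\mu$. Thus $h\in\Omega$, where $\Phi$ has at most one fixed point by \eqref{contraction}.
\end{proof}

\section{Proof of Theorem \ref{Main1}: the inflow dominant case}

Let $r$ be given by Lemma \ref{bounds} for $G=f_{LR}$ and $A=C_{LR,1}$. We apply Proposition \ref{fixed} with
\[
f_*=f_{LR},\qquad g=\tfrac12f_{LR}.
\]
Note that $\|f_*\|+r\le2A\le\Lambda$, and that $r$ and $\mu$ do not depend on $\tau$ or the $\delta_i$.

Let $\delta=\delta_2+\delta_3\le1/2$. Then $(\mathcal H_1)$ holds because $\BB(f)\ge\delta_1f_{LR}$. Each of $|F_L(f)|$, $|F_R(f)|$ and $\|\fout\circ R\|$ is at most $\|f\|_X$. Hence $(\mathcal H_2)$ holds with $q=\delta W$, and $\eta\le\delta(1+W)\|f_{LR}\|$. So $q$, $\eta$ and $\omega$ tend to $0$ as $\delta\to0$ and $\tau\to\infty$, and $(\mathcal H_3)$ holds for $\delta<\epsilon$ and $\tau>K_1$.

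This proves existence and uniqueness. We have $\TT_\nu>0$ by Lemma \ref{tensor}. Since $|Z(f(x))-Z(f_{LR})|\le r$, the other bounds are those of Lemma \ref{bounds}. For (2), observe that $|\int f_{LR}v\,dv|=|j_L-j_R|$ under $(P_2)$. \qed

\begin{remark}
For fixed $\delta_i$, existence and uniqueness require only $\delta_1>0$. Replace the weight $1+|v|^2$ in both norms by the equivalent weight
\[
w=|v_1|+\delta_1(1+|v|^2)/W.
\]
Lemma \ref{gauss}, with a larger $\mu$, and Proposition \ref{fixed} remain valid. Write $\BB(f)=\delta_1f_{LR}+\mathcal A\fout$. Since $\int_{\pm v_1>0}M_ww\,dv\le1+\delta_1$, the positive linear operator $\mathcal A$ has norm at most $\delta_2(1+\delta_1)+\delta_3\le1-\delta_1^2=:q$. With $g=\delta_1f_{LR}$ and $f_*=\sum_{n\ge0}\mathcal A^ng$ we have $\eta=0$. Thus, for any $\Lambda>\|f_*\|$, Proposition \ref{fixed} applies for all large $\tau$.
\end{remark}

\section{Proof of Theorem \ref{Main2}: the diffusive dominant case}

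\subsection{Existence and uniqueness}
Let $r$ be given by Lemma \ref{bounds} for $G=\frac12M_w$ and $A=C_{LR,2}$. We apply Proposition \ref{fixed} with
\[
f_*=\frac{M_w+\delta_3M_w\circ R}{2(1+\delta_3)},\qquad g=\frac{\delta_*}4M_w\le f_*.
\]
Again $r$ and $\mu$ do not depend on $\tau$ or the $\delta_i$. The function $M_w$ is even in $v_2$ and $v_3$, and its two halves carry the same flux. So its moments against $v$, $v_1v_2$ and $v_1v_3$ vanish, and
\[
\int Gv\,dv=0,\qquad Z(f_*)=Z(G),\qquad\|f_*\|+r=\|G\|+r\le\Lambda.
\]

Let $f\ge0$ and $\sup_x\|f(x)\|\le\Lambda$. Since $\mm(f)$ and $f$ have the same density, $|Q_\pm(f)|\le\Lambda/\tau$. From
\[
\cS_L-\frac12=\frac{\delta_1(j_R-\frac12)-Q_+}{2-\delta_1}
\]
and the analogous formula for $\cS_R$ we get
\begin{equation}\label{S}
|\cS(f)-\tfrac12|\le s:=\delta_1(J+1)+\Lambda/\tau.
\end{equation}
If $s\le1/4$, then $\BB(f)\ge\delta_2M_w/4\ge g$, which is $(\mathcal H_1)$.

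For $f,h\in\Omega$, Lemma \ref{gauss} gives $|Q_\pm(f)-Q_\pm(h)|\le\tau^{-1}(1+\|\mu\|)\|f-h\|_X$. As $\delta_3\le1-\delta_*$, condition $(\mathcal H_2)$ holds with
\[
q=1-\delta_*+W(1+\|\mu\|)/\tau.
\]

By the choice of $f_*$ we have $f_*-\delta_3f_*\circ R=\frac12(\delta_1+\delta_2)M_w$, and hence
\[
\BB(f_*)-f_*=\delta_1\big(f_{LR}-\tfrac12M_w\big)+\delta_2\big(\cS(f_*)-\tfrac12\big)M_w.
\]
It follows that
\[
\eta\le\delta_1(\|f_{LR}\|+W)+sW,\qquad\omega\le\|\theta_\tau(\mu+M_w+M_w\circ R)\|.
\]
As $\delta_1\to0$ and $\tau\to\infty$, we therefore have $s,\eta,\omega\to0$ and $1-q\to\delta_*$, uniformly in $\delta_2\ge\delta_*$. So $(\mathcal H_3)$ holds for $\delta_1<\epsilon$ and $\tau>K_1$.

This proves existence and uniqueness, and $\TT_\nu>0$ by Lemma \ref{tensor}. Since $|Z(f(x))-Z(G)|\le r$, the other bounds follow from Lemma \ref{bounds} with
\[
a(G)=a_{\ell,2},\qquad\gamma(G)=\tfrac14\gamma_{\ell,2},\qquad b(G)=\tfrac12a_{-1/2,2}.
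\]
The proof of Theorem \ref{Main2} is complete. \qed

\medskip
The last two subsections justify parts (2) and (3) of Remark \ref{compare}. They are not used in the proofs above.

\subsection{Relation to the flux control condition}

\begin{lemma}\label{reform}
Let $\delta_3<1$. A function $f$ is a mild solution of \eqref{ESBGK}, \eqref{BC} satisfying \eqref{flux} if and only if it satisfies Definition \ref{def2} and $\delta_1(J-1)=0$.
\end{lemma}

\begin{proof}
Let $\sigma=F$ for Definition \ref{def1} and $\sigma=\cS$ for Definition \ref{def2}. We have $Q_++Q_-=0$, and integration of \eqref{ESBGK} over $(0,1)\times\{\pm v_1>0\}$ gives
\begin{equation}\label{balance}
\begin{aligned}
F_R&=\delta_1j_L+\delta_2\sigma_L+\delta_3F_L+Q_+,\\
F_L&=\delta_1j_R+\delta_2\sigma_R+\delta_3F_R+Q_-.
\end{aligned}
\end{equation}
Suppose $\sigma=F$ and $F_L+F_R=1$. Adding the two identities gives $\delta_1(J-1)=0$, and solving them for $F_R$ and $F_L$ gives $F=\cS$.

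Conversely, suppose $\sigma=\cS$ and $\delta_1(J-1)=0$. Then $\cS_L+\cS_R=1$, and the definition of $\cS$ can be written as
\[
\cS_R=\delta_1j_L+(1-\delta_1)\cS_L+Q_+,\qquad\cS_L=\delta_1j_R+(1-\delta_1)\cS_R+Q_-.
\]
Subtracting from \eqref{balance}, we find $F_R-\cS_R=\delta_3(F_L-\cS_L)$ and $F_L-\cS_L=\delta_3(F_R-\cS_R)$. As $\delta_3<1$, this forces $F=\cS$.
\end{proof}

\subsection{Dependence of the constants on $\delta_2$}\label{necessity}
Suppose first that $\delta_1=\delta_2=0$ and that the wall temperatures are equal. Every centered Maxwellian satisfying \eqref{flux} is then a solution, for every $\tau$. By Lemma \ref{bounds}, all those with temperature close to that of the walls obey the bounds of Theorem \ref{Main2}. So uniqueness fails.

Nor can $\epsilon$ be chosen uniformly in $\delta_2>0$. Take $f_{LR}$ with $\int f_{LR}dv<a_{\ell,2}$. Given any $\delta_1>0$ with $\delta_1(J+1)\le1/8$, choose $\delta_2>0$ so small that
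\[
\int f_{LR}dv+W\delta_2/\delta_1<a_{\ell,2}.
\]
Fix any $\Lambda$, and let $f$ satisfy Definition \ref{def2} with $\sup_x\|f(x)\|\le\Lambda$ and $\tau\ge1+8\Lambda$. By \eqref{S}, $0\le\cS(f)\le1$. Hence $f\ge\delta_1e^{-1/|v_1|}f_{LR}$, and Lemma \ref{gauss} gives $f\le\BB(f)+\theta_\tau\mu$ with $\mu$ independent of $\tau$. Consequently
\[
\int\BB(f)dv\le\delta_1\int f_{LR}dv+\delta_2W+(1-\delta_1)\Big(\int\BB(f)dv+\|\theta_\tau\mu\|\Big),
\]
and so $\rho\le\int f_{LR}dv+(\delta_2W+\|\theta_\tau\mu\|)/\delta_1$. For large $\tau$ this is less than $a_{\ell,2}$, and no solution has the asserted density bound.

\begin{thebibliography}{99}

\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat and B. Perthame, \emph{The Gaussian-BGK model of Boltzmann equation with small Prandtl number}, Eur. J. Mech. B Fluids \textbf{19} (2000), 813--830.

\bibitem{Bang} J. Bang and S.-B. Yun, \emph{Stationary solutions for the ellipsoidal BGK model in a slab}, J. Differential Equations \textbf{261} (2016), 5803--5828.

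\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. \textbf{94} (1954), 511--525.

\bibitem{BY} S. Brull and S.-B. Yun, \emph{Stationary flows of the ES-BGK model with the correct Prandtl number}, arXiv:2012.08490 (2020).

\bibitem{EM} J. Evans and A. Menegaki, \emph{Existence of a non-equilibrium steady state for the non-linear BGK equation on an interval}, arXiv:2007.15387 (2020).

\bibitem{Gho} S. Ghomeshi, \emph{Existence and uniqueness of solutions for the Couette problem}, J. Stat. Phys. \textbf{118} (2005), 265--300.

\bibitem{Holway} L. H. Holway, \emph{New statistical models for kinetic theory: methods of construction}, Phys. Fluids \textbf{9} (1966), 1658--1673.

\bibitem{HL} B.-H. Hwang and M.-S. Lee, \emph{Stationary solutions to the relativistic BGK model for gas mixtures in a slab}, arXiv:2404.00755 (2024).

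\bibitem{HY} B.-H. Hwang and S.-B. Yun, \emph{Stationary solutions to the boundary value problem for relativistic BGK model in a slab}, arXiv:1801.08382 (2018).

\bibitem{JP} H.-W. Jeong and S. Park, \emph{Unique mild solution for the ES-BGK model with the correct Prandtl number}, arXiv:2610.11867 (2026).

\bibitem{KLY} D. Kim, M.-S. Lee and S.-B. Yun, \emph{Stationary BGK models for chemically reacting gas in a slab}, arXiv:2002.06464 (2020).

\bibitem{Mas} N. B. Maslova, \emph{Nonlinear Evolution Equations: Kinetic Approach}, World Scientific, 1993.

\bibitem{Ukai} S. Ukai, \emph{Stationary solutions of the BGK model equation on a finite interval with large boundary data}, Transport Theory Statist. Phys. \textbf{21} (1992), 487--500.

\bibitem{Yun} S.-B. Yun, \emph{Ellipsoidal BGK model near a global Maxwellian}, SIAM J. Math. Anal. \textbf{47} (2015), 2324--2354.

\end{thebibliography}

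\end{document}
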